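\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vk}{\tilde{\mathbf h}}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vr}{\mathbf r}
\newcommand{\vrho}{\boldsymbol\rho}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Exact and shortest transition times in the Landau-Zener model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The jump and relaxation times of a Landau-Zener transition with coupling $\Omega$ and detuning $\beta^2t$ are studied in the diabatic, adiabatic and superadiabatic bases. In the first two bases they are obtained exactly, for every coupling and tolerance, as the unique roots of monotone real integrals. The shortest time known for a slow sweep, of order $1/\beta$ in Berry's optimal superadiabatic basis, is then improved. An explicit weighted mean of superadiabatic approximations gives a basis in which the transition takes a time of order $1/\Omega$, however slow the sweep is. A matching lower bound is proved. If the adiabatic expansion is used up to $\kappa\geq2$ times the optimal order, the shortest jump and relaxation times at a small tolerance $\eps$ are, in the adiabatic limit, $\ln(1/\eps)/(\kappa\Omega)$ to within absolute constant factors.
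\end{abstract}

\maketitle

\section{Introduction}

In the Landau-Zener (LZ) model \cite{LZ}, two states with a constant coupling $\Omega$ are swept through resonance by a detuning $\Delta=\beta^2t$. The final transition probability depends only on $\omega=\Omega/\beta$. To apply it to a finite sweep, or to a sequence of crossings, one must also know how long the transition lasts. This duration depends on the basis, as time-resolved experiments confirm \cite{Tayebirad}.

Mullen {\it et al.} \cite{Mullen} found how the duration scales in the {\it diabatic} basis. Vitanov \cite{Vitanov} distinguished the {\it jump time} from the {\it relaxation time} and derived formulas for both in the diabatic and {\it adiabatic} bases. These remain the standard estimates \cite{Review}. Those of them that involve a tolerance $\eps$ rest on asymptotic approximations to the time evolution \cite{Vitanov,VG} and carry no error bounds. Yan and Wu \cite{YanWu} proposed a half-height definition, which they evaluated analytically in the two limits and numerically in between.

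For a slow sweep, $\omega\gg1$, the jump time of Ref.~\cite{Vitanov} is of order $\omega/\beta$ in the diabatic basis and $\omega^{1/3}e^{\pi\omega^2/6}/\beta$ in the adiabatic basis. It falls to order $1/\beta$ in the {\it optimal superadiabatic} basis of Berry and Lim \cite{Berry,LimBerry}, obtained by cutting the adiabatic series at its least term, near order $\pi\omega^2/2$. The amplitude then follows an error function. This was proved for special models by Hagedorn and Joye \cite{HJ} and by Betz and Teufel, who also treated generic crossings \cite{BT}. Reference~\cite{Vitanov} singles out this basis as the one with the shortest transition, and I know of no faster basis built from finitely many adiabatic orders.

Here I show that a suitable average over the truncation order makes the transition shorter by a further factor of order $\omega$. The transition probability becomes a step in the variable $\Omega t$, whose width does not depend on the sweep rate. I also show that, apart from a constant factor, nothing better can be done with the same orders. Both results start from an elementary integral for the Bloch vector. The same integral makes the diabatic and adiabatic times of Ref.~\cite{Vitanov} exact, and shows that one of the limiting formulas given there must be replaced at weak coupling.

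Section~\ref{sec:def} contains the integral and the definitions. Sections~\ref{sec:d} and \ref{sec:a} treat the diabatic and adiabatic bases. The main result, Eq.~\eqref{main}, is derived in Sec.~\ref{sec:s}, with one estimate left to the Appendix. Section~\ref{sec:sum} collects the conclusions.

\section{Basic equations and definitions}
\label{sec:def}

\subsection{The Bloch vector before the crossing}

Put $\hbar=1$, $\tau=\beta t$, and
\begin{equation}
p=e^{-\pi\omega^2},\qquad E=\sqrt{\tau^2+\omega^2}.
\end{equation}
The Bloch vector of a system prepared in the first diabatic state obeys
\begin{equation}
\label{bloch}
\va'=2\vh\times\va,\qquad \vh=(\omega,0,-\tau),\qquad \va(-\infty)=\ve_z .
\end{equation}
For $\tau>0$ write $\va(-\tau)=(X,Y,Z)$. Then
\begin{equation}
\label{XYZ}
X'=2\tau Y,\qquad Y'=2(\omega Z-\tau X),\qquad Z'=-2\omega Y,
\end{equation}
and the solution is
\begin{equation}
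\label{int}
(X,Y,Z)=\frac1{\sqrt\pi}\int_0^{\pi/2}
\bigl(\omega,\,-\omega\tan\theta,\,\tau\sec^2\theta\bigr)\,
e^{-\omega^2\theta-\tau^2\tan\theta}\sqrt{\cot\theta}\;d\theta .
\end{equation}
Indeed, the first two of Eqs.~\eqref{XYZ} follow by differentiating under the integral. The substitution $v=\tau\sqrt{\tan\theta}$ gives
\begin{equation}
\label{Z}
Z(\tau)=\frac2{\sqrt\pi}\int_0^\infty
\exp\Bigl(-v^2-\omega^2\arctan\frac{v^2}{\tau^2}\Bigr)dv .
\end{equation}
Differentiating this and returning to $\theta$ gives the third equation. As $\tau\to\infty$, we have $X,Y\to0$ and $Z\to1$. This identifies the solution, because the distance between two solutions of Eq.~\eqref{bloch} is constant. Equation~\eqref{Z} also gives $Z(0)=\sqrt p$.

Equation~\eqref{int} is akin to the proper-time integrals for a constant electric field \cite{Schwinger}, and I claim no priority for the identity itself. Its use here comes from the fixed signs of its integrands.

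\subsection{The transition probability after the crossing}

Let $S={\rm diag}(1,1,-1)$. I describe a basis by the unit Bloch vector $\vn(\tau)$ of its first state. All bases below satisfy $\vn(-\infty)=\ve_z$ and $\vn(-\tau)=S\vn(\tau)$. The transition probability and its value before the crossing are
\begin{equation}
P(\tau)=\half(1-\va\cdot\vn)=\tfrac14|\va-\vn|^2,\qquad
q(\tau)=P(-\tau)\quad(\tau>0).
\end{equation}
The adiabatic basis is $\vn=\vh/E$. The diabatic basis is $\vn=-{\rm sgn}(\tau)\ve_z$; the usual diabatic probability is $P_{\rm d}=P$ for $\tau<0$ and $P_{\rm d}=1-P$ for $\tau>0$.

The vector $\vb(\tau)=S\va(-\tau)$ solves the same differential equation as $\va$. Their scalar product is therefore constant, and its value at $\tau=0$ gives
\begin{equation}
\label{ab}
\va\cdot\vb=1-2p,\qquad |\va-\vb|=2\sqrt p .
\end{equation}
For $\tau>0$ we also have $\vb\cdot\vn=1-2q$. The spherical law of cosines yields
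\begin{equation}
\label{refl}
P(\tau)=p+(1-2p)q-2\sqrt{p(1-p)q(1-q)}\,\cos\Phi\qquad(\tau>0),
\end{equation}
where $\Phi$ is the azimuth of $\vn$ about $\vb$, measured from $\va$.

In a frame rotating with $\va$ and $\vb$, the vector $\vn$ has velocity $\vn'-2\vh\times\vn$. Hence $4q(1-q)\Phi'=\vb\cdot[\vn\times(\vn'-2\vh\times\vn)]$. This equals $-2\omega X$ in the diabatic basis and $\omega Y/E^2$ in the adiabatic one, so in both the phase is strictly monotone. Equation~\eqref{refl} is the exact form of the splitting into a smooth and an oscillating part used in Ref.~\cite{Vitanov}.

\subsection{Jump and relaxation times}

Let $T(\ell)$ be the last time at which $q$ reaches the level $\ell$,
\begin{equation}
T(\ell)=\sup\{\tau>0:\ q(\tau)\geq\ell\},
\end{equation}
with $T=0$ if there is no such time. Let $P_\infty$ be the final transition probability, which is $1-p$ in the diabatic basis and $p$ in all the others.

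I use the threshold definitions of Ref.~\cite{Vitanov} in every basis, with $0<\eps<1$. The jump starts when the probability first reaches $\eps P_\infty$, and it ends when the smooth part settles within $\eps P_\infty$ of its limit. Relaxation ends when the oscillation amplitude finally drops below $\eps P_\infty$. By Eq.~\eqref{refl},
\begin{align}
\tau^{\rm jump}&=T(\eps P_\infty)+T\bigl(\eps P_\infty/|1-2p|\bigr),\label{jump}\\
\tau^{\rm relax}&=T(\ell_*),\qquad
4\ell_*(1-\ell_*)=\frac{\eps^2P_\infty}{1-P_\infty},\quad \ell_*<\half .\label{relax}
\end{align}
If no such $\ell_*$ exists, the amplitude never exceeds the tolerance and $\tau^{\rm relax}=0$.

\section{Transition times in the diabatic basis}
\label{sec:d}

\subsection{Time evolution of the transition probability}

Here $q_{\rm d}=(1-Z)/2$. Since $Y<0$, it decreases strictly from $(1-\sqrt p)/2$ to zero. For all $\omega,\tau>0$,
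\begin{equation}
\label{dbound}
\tau\leq\frac{\omega Z}{\sqrt{1-Z^2}}\leq\tau+\frac3{4\tau^3}.
\end{equation}
The first inequality says that $Z\geq\tau/E$, which follows from $\arctan x\leq x$ in Eq.~\eqref{Z}.

For the second, Eq.~\eqref{int} gives $X=(\omega Z/\tau)\langle(1+v^4/\tau^4)^{-1}\rangle$, where the average is weighted by the integrand of Eq.~\eqref{Z}. That weight is a Gaussian times a decreasing function, so $\langle v^4\rangle\leq3/4$. Jensen's inequality now gives $\sqrt{1-Z^2}\geq X\geq\omega Z/[\tau+3/(4\tau^3)]$.

\subsection{Jump time}

For $\ell\geq(1-\sqrt p)/2$ we have $T_{\rm d}(\ell)=0$. For smaller $\ell$, it is the unique root of $Z(T_{\rm d})=1-2\ell$, and
\begin{equation}
\label{Td}
0\leq\frac{\omega(1-2\ell)}{2\sqrt{\ell(1-\ell)}}-T_{\rm d}(\ell)\leq\frac3{4T_{\rm d}(\ell)^3}.
\end{equation}
With Eq.~\eqref{jump}, this determines the threshold jump time for every coupling. (The diabatic jump time that Ref.~\cite{Vitanov} defines by the tangent at the crossing is a different quantity, and is already exact.)

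\subsection{Relaxation time}

The relaxation time is positive if and only if $\pi\omega^2<\ln(1/\eps^2)$. It is then the unique root of
\begin{equation}
\label{drelax}
Z(\tau_{\rm d}^{\rm relax})^2=1-\eps^2\bigl(e^{\pi\omega^2}-1\bigr).
\end{equation}
By Eq.~\eqref{dbound},
\begin{equation}
0\leq\omega\sqrt{\frac1{\eps^2(e^{\pi\omega^2}-1)}-1}-\tau_{\rm d}^{\rm relax}
\leq\frac3{4(\tau_{\rm d}^{\rm relax})^3}.
\end{equation}
The square-root term is the estimate of Ref.~\cite{Vitanov}. It is thus an upper bound with a controlled error.

\section{Transition times in the adiabatic basis}
\label{sec:a}

\subsection{Time evolution of the transition probability}

Now $1-2q_{\rm a}=(\omega X+\tau Z)/E$, and Eqs.~\eqref{XYZ} give $q_{\rm a}'=-\omega Y'/(4E^3)$. With $J=Y'/\omega$ and $v=\tan\theta$,
\begin{equation}
\label{qa}
q_{\rm a}(\tau)=\frac{\omega^2}4\int_\tau^\infty\frac{J(x)\,dx}{(x^2+\omega^2)^{3/2}},\qquad
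J(\tau)=\frac{2\tau}{\sqrt\pi}\int_0^\infty
\frac{v^{3/2}e^{-\tau^2v-\omega^2\arctan v}}{1+v^2}\,dv .
\end{equation}
Thus $q_{\rm a}$ also decreases strictly. For $\ell<q_{\rm a}(0)$, the time $T_{\rm a}(\ell)$ is the unique root of $q_{\rm a}=\ell$. In particular, the half-height point of Yan and Wu \cite{YanWu} is unique in both bases and lies at $-T(q(0)/2)$.

The inequalities $(1-v^2)e^{-\omega^2v}\leq e^{-\omega^2\arctan v}/(1+v^2)\leq1$ give
\[
\frac{3\tau}{2E^5}\Bigl(1-\frac{35}{4E^4}\Bigr)\leq J\leq\frac3{2\tau^4}.
\]
Also $J=2(Z-\tau X/\omega)$, where $\sqrt p\leq Z\leq1$ and $0<X\leq\omega\sqrt{\pi/2}$. Hence $2\sqrt p-\sqrt{2\pi}\,\tau\leq J\leq2$. Integrating the two pairs of bounds, and using $\omega^2/E\leq2E(1-\tau/E)$, we obtain
\begin{gather}
\frac{\omega^2}{16E^6}\Bigl(1-\frac{21}{4E^4}\Bigr)\leq q_{\rm a}\leq\frac{\omega^2}{16\tau^6},\label{far}\\
\frac12\Bigl(1-\frac\tau E\Bigr)\bigl(\sqrt p-\sqrt{2\pi}\,E\bigr)\leq q_{\rm a}\leq\frac12\Bigl(1-\frac\tau E\Bigr).\label{near}
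\end{gather}

The two sides of Eq.~\eqref{far} have ratio tending to one when $\tau\gg\max(1,\omega)$, and those of Eq.~\eqref{near} when $E\to0$. Writing $\sim$ for a ratio that tends to one, we therefore have
\begin{align}
T_{\rm a}(\ell)&\sim\Bigl(\frac{\omega^2}{16\ell}\Bigr)^{1/6}
&&\text{if }(\omega^2/\ell)^{1/6}\gg\max(1,\omega),\label{Tfar}\\
T_{\rm a}(\ell)&\sim\frac{\omega(1-2\ell)}{2\sqrt{\ell(1-\ell)}}
&&\text{if }\omega^2\ll\ell\leq{\rm const}<\half .\label{Tnear}
\end{align}

\subsection{Jump time}

Equations~\eqref{jump} and \eqref{qa} give the jump time for all $\omega$, with no change of definition between weak and strong coupling. At fixed $\eps<\half$ its limits are
\begin{equation}
\tau_{\rm a}^{\rm jump}\sim\frac{\omega(1-2\eps)}{\sqrt{\eps(1-\eps)}}\quad(\omega\to0),\qquad
\tau_{\rm a}^{\rm jump}\sim\Bigl(\frac4\eps\Bigr)^{1/6}\omega^{1/3}e^{\pi\omega^2/6}\quad(\omega\to\infty).
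\end{equation}
The second confirms the exponential law of Ref.~\cite{Vitanov}.

\subsection{Relaxation time}

The level in Eq.~\eqref{relax} satisfies $4\ell_*(1-\ell_*)=\eps^2/(e^{\pi\omega^2}-1)$. Equations~\eqref{Tfar} and \eqref{Tnear} give four regimes:
\begin{subequations}
\label{arelax}
\begin{align}
\tau_{\rm a}^{\rm relax}&=0, && \pi\omega^2\leq\ln(1+\eps^2),\\
\tau_{\rm a}^{\rm relax}&\sim\sqrt\pi\,\omega^2/\eps, && \eps\ll\omega\ll\sqrt\eps,\\
\tau_{\rm a}^{\rm relax}&\sim(\pi/4\eps^2)^{1/6}\omega^{2/3}, && \sqrt\eps\ll\omega\ll1,\label{third}\\
\tau_{\rm a}^{\rm relax}&\sim(2\eps)^{-1/3}\omega^{1/3}e^{\pi\omega^2/6}, && \omega\gg1 .
\end{align}
\end{subequations}
The last two appear in Ref.~\cite{Vitanov}, where Eq.~\eqref{third} is stated for all small $\omega$. It fails for $\omega\ll\sqrt\eps$. Relaxation then ends at $E\ll1$, outside the range of the approximation from which that formula was derived.

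\section{Transition times in weighted superadiabatic bases}
\label{sec:s}

\subsection{The bases}

Introduce
\begin{equation}
\lambda=\omega^2,\qquad \nu=\frac{\pi\lambda}2,\qquad \sigma=\frac\tau\omega,\qquad
s=2\omega\tau=2\Omega t,\qquad \vk=(1,0,-\sigma).
\end{equation}
Then $p=e^{-2\nu}$, $s=2\lambda\sigma$, and $d\va/ds=\vk\times\va$. For $\sigma<0$, Eq.~\eqref{int} reads
\[
\va=\sqrt{\frac\lambda\pi}\int_0^{\pi/2}\vg\,e^{-\lambda\xi}\sqrt{\cot\theta}\,d\theta,\qquad
\vg=(1,-\tan\theta,-\sigma\sec^2\theta),\qquad \xi=\theta+\sigma^2\tan\theta .
\]
Take $\xi$ as the integration variable, apply Watson's lemma, and write the Taylor coefficients in $\xi$ as residues. This gives the adiabatic series $\sum_n\lambda^{-n}\vr_n(\sigma)$, with
\begin{equation}
\label{rn}
\vr_n=\frac{\Gamma(n+\half)}{\sqrt\pi}\,
\mathop{\rm Res}_{\theta=0}\frac{\vg\,\cot^{n+1}\theta}{(\sigma^2+\theta\cot\theta)^{n+1/2}} .
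\end{equation}
The lemma applies equally to the $\sigma$ derivative of the integral. Comparing powers of $\lambda$ in the Bloch equation gives $d\vr_n/d\sigma=2\vk\times\vr_{n+1}$, which extends to all real $\sigma$ by analyticity. The leading term is $\vr_0=\vh/E$.

The partial sums $\vm_n=\sum_{j\leq n}\lambda^{-j}\vr_j$ are the Bloch vectors of the usual superadiabatic projectors \cite{Nenciu,BT}. By the recursion,
\begin{equation}
\label{res}
\frac{d\vm_{n-1}}{ds}-\vk\times\vm_{n-1}=\lambda^{-n}\,\vk\times\vr_n .
\end{equation}

Equation~\eqref{rn} shows that $\vr_n(-\sigma)=S\vr_n(\sigma)$. Now expand its denominator in powers of $\theta\cot\theta-1=O(\theta^2)$. Only powers $j\leq n/2$ contribute to the residue. With $\sigma=\tan\alpha$, the components of $\vr_n$ are therefore combinations of $\cos^{2n+2j+1}\alpha$ and $\sin\alpha\cos^{2n+2j}\alpha$. So $\vr_n$ is a trigonometric polynomial in $\alpha$ of degree at most $3n+1$, and it changes sign under $\alpha\to\alpha+\pi$. For $n\geq1$ it vanishes at $\tau=\pm\infty$.

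By a {\it weighted basis of order $N$} I mean $\vn=\vm/|\vm|$, where
\begin{equation}
\label{mdef}
\vm=\sum_{n=1}^{N+1}w_n\vm_{n-1},\qquad \sum_nw_n=1 .
\end{equation}
The weights are real and independent of time, but may depend on $\omega$. I require that $\vm$ never vanish and that
\begin{equation}
\Lambda\equiv\sup_\tau\frac{|\vm(\tau)|}{|\vm(0)|}\leq2 ,
\end{equation}
a weak form of the demand that $\vm$ approximate a unit vector. Like an ordinary superadiabatic basis, a weighted basis is local in time and joins the adiabatic basis at $\tau=\pm\infty$.

Optimal truncation uses a single weight, at $n\approx\nu$. In the present variables its known history is \cite{Berry,LimBerry,BT}
\begin{equation}
\label{berry}
P(\tau)\approx\frac p4\Bigl[1+{\rm erf}\frac{2\tau}{\sqrt\pi}\Bigr]^2,\qquad
T(\eps p)\approx\frac{\sqrt\pi}2\,{\rm erfc}^{-1}(2\sqrt\eps)\quad(\eps<\tfrac14).
\end{equation}
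This time does not decrease as $\omega\to\infty$.

\subsection{Time evolution of the transition probability}

Fix a real, infinitely differentiable function $u(k)$ of compact support, which vanishes near $k=0$ and has $u(1)=1$. Choose
\begin{equation}
\label{weights}
w_n={\cal N}\,\frac{e^{-\nu}\nu^{n-1}}{(n-1)!}\,\bigl[u(n/\nu)-(-1)^nu(-n/\nu)\bigr],
\end{equation}
where ${\cal N}$ makes the sum equal to one. The Poisson distribution concentrates at $n/\nu=1$ and its alternating sum is $e^{-2\nu}$, so ${\cal N}\to1$ as $\omega\to\infty$. If $u$ vanishes for $|k|\geq\kappa$, only orders below $\kappa\nu$ occur.

I now show that, as $\omega\to\infty$,
\begin{equation}
\label{history}
P(\tau)=p\,\bigl[\,|A(2\omega\tau)|^2+o(1)\bigr],\qquad
A(s)=\frac1{2\pi}\int_{-\infty}^sds'\int_{-\infty}^\infty u(k)\,e^{i(k-1)s'}dk ,
\end{equation}
{\it uniformly for all real $\tau$}. Note that $A(-\infty)=0$ and $A(\infty)=u(1)=1$.

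By Eq.~\eqref{res}, $d\vm/ds=\vk\times\vm+\vrho$, where $\vrho=\sum_nw_n\lambda^{-n}\vk\times\vr_n$. The Appendix proves that
\begin{equation}
\label{rho}
e^\nu\rho_x\to0,\qquad
e^\nu(\rho_y+i\rho_z)\to-\frac i\pi\int_{-\infty}^\infty u(k)e^{iks}dk
\qquad\text{in }L^1(\mathbb R,ds).
\end{equation}
Let $U(s)$ be the rotation that propagates the Bloch equation from $0$ to $s$. Since $\vm-\va$ vanishes at $s=-\infty$,
\begin{equation}
U(s)^{-1}\vm(s)=\va(0)+e^{-\nu}\mathbf d(s),\qquad
\mathbf d(s)=\int_{-\infty}^sU(s')^{-1}e^\nu\vrho(s')\,ds' .
\end{equation}
At fixed $s$ we have $\vk\to\ve_x$, so $U(s)$ tends to the rotation about $\ve_x$ that multiplies $y+iz$ by $e^{is}$. Equation~\eqref{rho} and dominated convergence then give $d_x\to0$ and $d_y+id_z\to-2iA(s)$, uniformly in $s$.

Equation~\eqref{int} gives $X(0)\to1$, so $\va(0)\to\ve_x$. Hence $\mathbf d$ is bounded and asymptotically orthogonal to $\va(0)$. It follows that $|\vm|\to1$ uniformly, so that $\Lambda\to1$, and that $|\vn-\va|=2e^{-\nu}[\,|A|+o(1)]$. This proves Eq.~\eqref{history}.

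For example, let $u(1+k)$ be the normalized autocorrelation of a smooth, even, nonnegative bump supported in $[-\frac14,\frac14]$. Then $\vm$ is a convex mean of the superadiabatic approximations of orders between about $\nu/2$ and $3\nu/2$. In this case $A'\geq0$, and the limiting history rises monotonically from $0$ to $p$ on the time scale $1/\Omega$.

The mechanism is interference between orders. Near the crossing, the residual coupling at order $n$ has size proportional to $(n-1)!/\nu^n$ and oscillates in $s$ at frequency $n/\nu$ \cite{Berry,BT}. The Poisson factor equalizes these sizes, so the residuals add up to a short pulse with spectrum $u$.

Poisson averaging of partial sums is Borel's classical summation method \cite{Hardy}, and a full Borel sum jumps at a Stokes line. The cutoff $u$ keeps the order finite and gives that jump a width. An example of Stokes smoothing that is not an error function was given earlier by Chapman \cite{Chapman}; here the different profiles all arise in the LZ problem itself.

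\subsection{Upper bound}

Fix $\kappa>1$ and $0<\eps<1$. For all sufficiently large $\omega$, there is a weighted basis of order at most $\kappa\nu$ with
\begin{equation}
\label{upper}
T(\eps p)\leq\frac{e\,[\ln(1/\eps)+8]}{4(\kappa-1)\,\omega}.
\end{equation}

To construct it, let $j$ be the least even integer not smaller than $\max[4,\half\ln(1/\eps)]$. Let $\varphi(x)$ be the probability density proportional to $[\sin(x/j)/(x/j)]^j$. This last function is at least $1-x^2/(6j)$ for $x^2\leq6j$, so its integral is at least $\frac43\sqrt{6j}$. It is also at most $(j/|x|)^j$. Therefore
\[
\int_{-\infty}^{-ej}\varphi\,dx\leq\frac{je^{1-j}/(j-1)}{\frac43\sqrt{6j}}<0.6\,e^{-j}\leq0.6\sqrt\eps .
\]

The Fourier transform $\hat\varphi(k)=\int\varphi e^{-ikx}dx$ is real, continuously differentiable and supported in $[-1,1]$. The function $u_0(k)=\hat\varphi\bigl((k-1)/(\kappa-1)\bigr)$ is thus supported in $[2-\kappa,\kappa]$ and has $u_0(1)=1$. Its profile is $A_0(s)=\int_{-\infty}^{(\kappa-1)s}\varphi\,dx$.

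It remains to replace $u_0$ by a smooth function that vanishes near zero. If $u(1)=1$, then
\[
|A-A_0|=\frac1{2\pi}\Bigl|\int\frac{u-u_0}{k-1}\,e^{i(k-1)s}dk\Bigr|
\leq\frac1{2\pi}\int\frac{|u-u_0|}{|k-1|}\,dk .
\]
Take a narrow smooth bump $\chi$ with $\chi(1)=1$. Approximate the integrable function $(u_0-\chi)/(k-1)$ in $L^1$ by a smooth $f$ of compact support in $(2-\kappa,\kappa)\setminus\{0\}$, and put $u=\chi+(k-1)f$. In this way we can make $|A-A_0|\leq0.3\sqrt\eps$.

Then $|A|^2\leq0.81\eps$ for $s\leq-ej/(\kappa-1)$. Equation~\eqref{history} and $j\leq\half\ln(1/\eps)+4$ give Eq.~\eqref{upper}. Any fixed fractional excess over the optimal order thus shortens the time in Eq.~\eqref{berry} by a factor of order $\omega$.

\subsection{Lower bound}

Put $\delta=4\Lambda^2\sqrt\eps\,(1+\sqrt\eps)$ and suppose that $\delta<1$. For {\it every} $\omega>0$ and {\it every} weighted basis of order $N$,
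\begin{equation}
\label{lower}
T(\eps p)\geq\frac\pi8\,\frac{\omega\ln(1/\delta)}{6\omega^2+4N+\half\ln(1/\eps)} .
\end{equation}
The reason is that $\vm$ must follow $\va$ before the transition and $\vb$ after it, and analyticity limits how fast it can change over.

Rescale $\vm$ so that $|\vm(0)|=1$, and define
\begin{equation}
W(\sigma)=\frac1p\bigl[(\vm\times\va)_x(\vm\times\vb)_x+(\vm\times\va)_y(\vm\times\vb)_y\bigr].
\end{equation}
At $\sigma=0$ we have $m_z=0$ and $a_z=-b_z=\sqrt p$. Hence $W(0)=-1$.

Let $\sigma_0=T(\eps p)/\omega$. For real $\sigma<-\sigma_0$ we have $|\vn-\va|\leq2\sqrt{\eps p}$, and Eq.~\eqref{ab} gives $|\vn-\vb|\leq2\sqrt p\,(1+\sqrt\eps)$. For $\sigma>\sigma_0$ the roles of $\va$ and $\vb$ are exchanged. By continuity, $|W|\leq\delta$ for all real $|\sigma|\geq\sigma_0$, and in particular $\sigma_0>0$. The right side of Eq.~\eqref{lower} is less than $\omega/2$, so we may assume $\sigma_0<\half$.

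The function $W$ is analytic on the complex disc $|\sigma|\leq\half$. There $|\alpha|\leq{\rm artanh}\,\half=\half\ln3$. As a trigonometric polynomial bounded by $\Lambda$ for real $\alpha$, the vector $\vm$ obeys
\[
|\vm|\leq\Lambda e^{(3N+1)|{\rm Im}\,\alpha|}\leq\Lambda\,3^{(3N+1)/2}.
\]
In the disc we also have $|\vk|\leq\sqrt5/2$. Integrating $d\va/d\sigma=2\lambda\vk\times\va$ vertically from the real axis gives $|\va|\leq e^{\sqrt5\lambda/2}$, and the same holds for $\vb$. Thus
\[
\ln|W|\leq M\equiv2\ln\Lambda+(\pi+\sqrt5)\lambda+(3N+1)\ln3 .
\]

Slit the disc along the real segments $\sigma_0\leq|\sigma|\leq\half$, and let $\mu$ be the harmonic measure of the circle as seen from the origin. The map $\sigma\mapsto\sigma+1/(4\sigma)$ takes the slit disc to the exterior of the interval $[-c,c]$, with $c=\sigma_0+1/(4\sigma_0)$. It takes the circle to $[-1,1]$ and the origin to infinity. The arcsine law for an interval then gives
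\[
\mu=\frac2\pi\arcsin\frac1c=\frac4\pi\arctan2\sigma_0\leq\frac{8\sigma_0}\pi .
\]

Since $\ln|W|$ is subharmonic, it is bounded at the origin by the harmonic average of its boundary bounds (the two-constants theorem \cite{Ransford}):
\[
0=\ln|W(0)|\leq(1-\mu)\ln\delta+\mu M .
\]
Hence $\mu\geq\ln(1/\delta)/[M+\ln(1/\delta)]$. Finally, $M+\ln(1/\delta)\leq6\lambda+4N+\half\ln(1/\eps)$, which proves Eq.~\eqref{lower}.

\subsection{Shortest jump and relaxation times}

By Eq.~\eqref{jump}, the jump time lies between $T(\eps p)$ and $2T(\eps p)$. By Eq.~\eqref{relax}, for large $\omega$ the relaxation time lies between $T(\eps^2p/2)$ and $T(\eps^2p/4)$. Both are therefore controlled by Eqs.~\eqref{upper} and \eqref{lower}.

Take $N=\lfloor\kappa\nu\rfloor$ with $\kappa\geq2$. Then $\kappa-1\geq\kappa/2$, and the denominator in Eq.~\eqref{lower} is below $6N$ for large $\omega$. For $\eps\leq10^{-4}$ and $\Lambda\leq2$, we also have $\ln(1/\delta)\geq\frac16\ln(1/\eps)$. This gives the main result.

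{\it There are absolute constants $C_1,C_2>0$ with the following property. Fix $\kappa\geq2$ and $0<\eps\leq10^{-4}$, and let $N=\lfloor\kappa\pi\omega^2/2\rfloor$. Let $\tau_{\min}$ be the infimum of the jump time, or of the relaxation time, over all weighted bases of order $N$. Then, for all sufficiently large $\omega$,}
\begin{equation}
\label{main}
C_1\,\frac\omega N\ln\frac1\eps\;\leq\;\tau_{\min}\;\leq\;C_2\,\frac\omega N\ln\frac1\eps .
\end{equation}

One basis, constructed with the tolerance $\eps^2/4$, attains the upper bound for both times. In physical units, $\tau_{\min}/\beta$ is of order $\ln(1/\eps)/(\kappa\Omega)$.

\section{Summary of the results and conclusions}
\label{sec:sum}

In every basis considered, the jump and relaxation times are fixed by the probability before the crossing, through the exact relation \eqref{refl}. In the diabatic and adiabatic bases that probability is monotone and is given by Eqs.~\eqref{Z} and \eqref{qa}. This determines both times for all couplings and tolerances. It supplies error bounds for the estimates of Ref.~\cite{Vitanov}, and replaces the adiabatic relaxation formula when $\omega\ll\sqrt\eps$.

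For a slow sweep and a fixed small tolerance, the jump time has the following orders of magnitude:
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Basis & Jump time\\
\hline
adiabatic \cite{Vitanov} & $\beta^{-1}\omega^{1/3}e^{\pi\omega^2/6}$\\
diabatic \cite{Mullen,Vitanov} & $\beta^{-1}\omega$\\
optimal superadiabatic \cite{Berry,LimBerry} & $\beta^{-1}$\\
weighted superadiabatic, Eq.~\eqref{weights} & $\beta^{-1}\omega^{-1}=\Omega^{-1}$\\
\hline
\end{tabular}
\end{center}
The last entry is of the order of the inverse minimum gap, and no weighted basis of order $O(\omega^2)$ improves on it by more than a constant factor. The error-function history and its width $1/\beta$ are therefore properties of sharp truncation, and do not limit how closely the adiabatic expansion can locate the transition.

The lower bound \eqref{lower} holds for every $\omega$. The upper bound \eqref{upper} is asymptotic, and I have not estimated the coupling at which it sets in. The best constants in Eq.~\eqref{main}, and the extension to nonlinear crossings, are left open.

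\appendix*

\section{The residual coupling in a weighted basis}

This Appendix proves Eq.~\eqref{rho}. The letter $K$ denotes constants that depend only on $u$, and $\nu$ is assumed large.

\subsection{Exact integrals}

We have $\vk\times\vg=(-\sigma\tan\theta,\ \sigma\tan^2\theta,\ -\tan\theta)$, so $\rho_x=\sigma\rho_z$. By parity in $\theta$, only odd $n$ contribute to $\rho_z$ and only even $n$ to $\rho_y$. In these cases the integrand obtained from Eq.~\eqref{rn} is odd in $\theta$.

For $\theta=x+iy$ with $|x|\leq\pi/2$,
\[
{\rm Re}(\theta\cot\theta)=\frac{x\sin2x+y\sinh2y}{\cosh2y-\cos2x}\geq0 .
\]
For $\sigma\neq0$ and $n\geq2$, the integrand is therefore analytic in this closed strip except at the origin. It decays as $|\theta|^{-n-1/2}$. Expanding the contour to the edges of the strip shows that the residue is $2/\pi$ times the real part of the integral over $y>0$ along $\theta=\pi/2+iy$.

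On that half-line $\tan\theta=i\coth y$ and $\xi=\pi/2+i\eta$, where $\eta=y+\sigma^2\coth y$. With principal powers, for odd and even $n$ respectively,
\begin{align}
(\vk\times\vr_n)_z&=-\frac{2\Gamma(n+\half)}{\pi^{3/2}}\,
{\rm Re}\Bigl[e^{i\pi/4}\int_0^\infty\frac{\coth^{1/2}y\;dy}{(\pi/2+i\eta)^{n+1/2}}\Bigr],\\
(\vk\times\vr_n)_y&=-\frac{2\Gamma(n+\half)}{\pi^{3/2}}\,
{\rm Im}\Bigl[e^{i\pi/4}\int_0^\infty\frac{\sigma\coth^{3/2}y\;dy}{(\pi/2+i\eta)^{n+1/2}}\Bigr].
\end{align}

Put $u_\pm(k)=u(k)\pm u(-k)$ and
\begin{equation}
F_\pm(x)=\frac2{\nu^{3/2}}\sum_nu_\pm(n/\nu)\,\frac{\Gamma(n+\half)}{\Gamma(n)}\Bigl(1+\frac{ix}\nu\Bigr)^{-n-1/2},
\end{equation}
where $n>0$ is odd for $F_+$ and even for $F_-$. Insert the weights \eqref{weights}, and substitute $y=v/\lambda$ and $L=\lambda\tanh(v/\lambda)$. Since $\lambda\eta=v+s^2/(4L)$, we find
\begin{subequations}
\label{exactrho}
\begin{align}
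e^\nu\rho_z&=-\frac{\cal N}{\pi^{3/2}}\,{\rm Re}\Bigl[e^{i\pi/4}\int_0^\infty
F_+\Bigl(v+\frac{s^2}{4L}\Bigr)\frac{dv}{L^{1/2}}\Bigr],\\
e^\nu\rho_y&=-\frac{\cal N}{\pi^{3/2}}\,{\rm Im}\Bigl[e^{i\pi/4}\int_0^\infty
F_-\Bigl(v+\frac{s^2}{4L}\Bigr)\frac{s\,dv}{2L^{3/2}}\Bigr].
\end{align}
\end{subequations}

\subsection{Uniform bounds}

The sums $F_\pm$ run over $k_0\nu\leq n\leq k_1\nu$, with fixed $k_0,k_1>0$. Stirling's formula in a sector and Cauchy's estimates show that the $l$th derivative of $\Gamma(n+\half)/\Gamma(n)$ is $O(n^{1/2-l})$. The $l$th differences of the coefficients in $F_\pm$, including the prefactor, are therefore $O(\nu^{-1-l})$. In particular $|F_\pm|\leq K$.

Consecutive powers in each sum have the ratio $z=(1+ix/\nu)^{-2}$. For $0<x\leq\nu$ we have $|z|\leq1$ and $|1-z|\geq x/\nu$. Eight summations by parts then give $|F_\pm|\leq K(\nu|1-z|)^{-8}\leq Kx^{-8}$. For $x>\nu$, a direct estimate gives
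\[
|F_\pm|\leq K(1+x^2/\nu^2)^{-k_0\nu/2}\leq K\,2^{4-k_0\nu/2}(\nu/x)^8\leq Kx^{-8}.
\]
Thus $|F_\pm(x)|\leq K(1+x)^{-8}$ for all $x\geq0$.

Next, $1/v\leq1/L\leq1+1/v$. The argument of $F_\pm$ in Eqs.~\eqref{exactrho} is hence at least $x_0=v+s^2/(4v)\geq\max(v,|s|)$. The two integrands are bounded by
\[
K(1+v^{-1/2})(1+x_0)^{-8}\qquad\text{and}\qquad K|s|(1+v^{-3/2})(1+x_0)^{-8}.
\]
The substitution $v\to s^2/(4v)$ preserves $x_0$ and turns $\half|s|v^{-3/2}dv$ into $v^{-1/2}dv$. Using also $(1+x_0)^{-8}\leq(1+v)^{-2}(1+|s|)^{-6}$, we obtain
\begin{equation}
\label{dom}
e^\nu\bigl(|\rho_y|+|\rho_z|\bigr)\leq K(1+|s|)^{-5}.
\end{equation}
Since $\rho_x=s\rho_z/(2\lambda)$, it follows that $e^\nu\rho_x\to0$ in $L^1$.

\subsection{The limit}

As $\nu\to\infty$, we have $L\to v$, and the sums converge as Riemann sums:
\[
F_\pm(x)\to\int_0^\infty\sqrt k\,u_\pm(k)e^{-ikx}dk ,
\]
locally uniformly in $x$. The bounds above allow these limits to be taken inside Eqs.~\eqref{exactrho} at each $s\neq0$.

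To interchange the $k$ and $v$ integrals, insert a factor $e^{-\gamma x_0}$ and let $\gamma\downarrow0$ afterwards, again by dominated convergence. With $\zeta=\gamma+ik$,
\[
\int_0^\infty e^{-\zeta x_0}\frac{dv}{v^{1/2}}
=\int_0^\infty e^{-\zeta x_0}\frac{|s|\,dv}{2v^{3/2}}
=\sqrt{\frac\pi\zeta}\;e^{-\zeta|s|}.
\]
Consequently
\begin{equation}
e^\nu\rho_z\to-\frac1\pi\int_0^\infty u_+(k)\cos ks\,dk,\qquad
e^\nu\rho_y\to\frac1\pi\int_0^\infty u_-(k)\sin ks\,dk .
\end{equation}
These are the imaginary and real parts of the second limit in Eq.~\eqref{rho}. By Eq.~\eqref{dom}, the convergence also holds in $L^1$, which completes the proof.

\end{document}
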